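\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Freeness Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\renewcommand{\AA}{\mathbb A}
\newcommand{\Ga}{{\mathbb G_a}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\KKK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Freeness over rings of $\Ga$-invariants]{Freeness over the Ring of Invariants for Additive Group Actions on Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the polynomial ring $\kk[x,y,z]$ in characteristic zero is a free module over the kernel $\kk[f,g]$ of any non-zero locally nilpotent derivation. More precisely, there is a polynomial $s$ such that $\kk[x,y,z]$ is free of finite rank over $\kk[f,g,s]$. This proves the first assertion of \name{Freudenburg}'s Freeness Conjecture. The reason is the vanishing of the third cohomology group, and freeness holds for $\Ga$-actions on all smooth contractible affine threefolds. It fails in dimension four, even for faithfully flat quotients.

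The second assertion of the conjecture says that all image ideals are principal. We prove that these ideals are periodic, and that they are principal if the derivation is homogeneous or if the components of the plinth curve are disjoint.
\end{abstract}

\maketitle

\section{Introduction}
Once the invariants of a group action are known, one would like to understand the coordinate ring as a module over them. The best one can hope for is that this module is free. If the action respects a positive grading, then freeness is the same as flatness and can be read off from the fibers of the quotient morphism. Without a grading the two properties are quite different, because the module is not finitely generated.

We study this question for the additive group $\Ga$ acting on affine $3$-space over a field $\kk$ of characteristic zero. A non-trivial action is given by a locally nilpotent derivation $D\neq0$ of $B=\kk[x,y,z]$, and the ring of invariants is $A:=\ker D$. The \emph{degree modules} and the \emph{image ideals} are
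$$
F_n:=\ker D^{n+1}\subset B,\qquad I_n:=D^nF_n=A\cap D^nB\subset A,
$$
and $I_1$ is the \emph{plinth ideal}. These actions have not been classified, but the following is known.
\begin{itemize}
\item $A=\kk[f,g]$ is a polynomial ring (\name{Miyanishi} \cite{Mi}, see \cite[Chapter~5]{Fr17}).
\item $B$ is faithfully flat over $A$, and $I_1$ is principal (\name{Bonnet} \cite{Bo}, \name{Daigle} and \name{Kaliman} \cite{DaKa}).
\end{itemize}
\name{Freudenburg} proposed the following strengthening (\cite{Fr19}, cf.\ \cite{Fr17}).

\begin{conj*}
The $A$-module $B$ is free. Moreover, it has a basis $Q_0,Q_1,\dots$ such that $Q_0,\dots,Q_n$ is a basis of $F_n$ for every $n$.
\end{conj*}

Such a basis is called a \emph{$D$-basis}. It exists if and only if all $I_n$ are principal. \name{Freudenburg} computed the degree modules in several examples, and \name{Ben Khaddah}, \name{El Kahoui} and \name{Ouali} proved the conjecture for derivations which annihilate a variable \cite{BEO}. (We also recall a preprint of \name{Daigle} announcing a proof for $\kk[x,y,z]$. We have not been able to confirm its content or its status, and we make no use of it.)

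We prove the first assertion for every $D$, and the second one in two large classes of cases. For $\AA^3$ our results read as follows (see sections~\ref{free.sec} and~\ref{basis.sec}).
{\it
\begin{enumerate}
\item[(a)] There is an $s\in B$ such that $B$ is a free module of finite rank $N$ over $\kk[f,g,s]$. In particular, $B$ is a free $A$-module.
\item[(b)] The ideal $I_N$ is principal, and $I_{n+N}=I_nI_N$ for all $n\geq 0$.
\item[(c)] If $D$ is homogeneous with respect to positive weights of $x,y,z$, then $B$ has a $D$-basis.
\item[(d)] If $\kk=\CC$ and the components of the zero set of $I_1$ in $\Spec A$ are pairwise disjoint, then $B$ has a $D$-basis.
\end{enumerate}
}
Freeness over $A$, the existence of a finite morphism to $\Spec A\times\AA^1$, and the statements (b) and (d) are proved for all smooth contractible complex affine threefolds, for instance those of \name{Koras} and \name{Russell}. We do not prove that a $D$-basis always exists. Remark~\ref{open.rem} says what is missing.

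Our starting point is the approach of \name{Dufresne} and \name{Kraft} \cite{DuKr} to non-reductive quotients. They use that the quotient morphism is a principal bundle outside the plinth variety, and that the invariants form a \name{Krull} ring and can therefore be recognized in codimension one. The difficulties are then concentrated in codimension two. We apply this principle to the modules $F_n$ instead of the invariants. Over a general point of a curve in $\Spec A$ the fiber is a finite union of lines, and this configuration determines the divisorial part of $I_n$ (section~\ref{codim1.sec}). It remains to find one function whose leading coefficient has no extra zeros in codimension two. We obtain it as the polynomial part of a product of \emph{rational} powers of equations of local multisections. The vanishing of $H^3$ is what guarantees that suitable exponents exist.

Taking polynomial parts of fractional powers goes back to the approximate roots of \name{Abhyankar} and \name{Moh} \cite{AbMo}. The description of degenerate fibers by gluing trivial bundles is due to \name{Fieseler} in the case of surfaces \cite{Fi}. Comparing the topology of a threefold with that of its quotient is an idea from the work of \name{Kaliman} and \name{Saveliev} \cite{Ka,KaSa}.

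Section~\ref{example.sec} shows that some topological input is needed. In the last section we work out our formulas for a derivation which annihilates no variable.

\section{General Setup and Notation}\label{setup.sec}
\subsection*{The quotient}
Unless stated otherwise the base field is $\CC$, and cohomology is singular cohomology with coefficients in $\QQ$. We fix a smooth factorial affine threefold $X=\Spec B$ and a locally nilpotent derivation $D\neq0$ of $B$. We use the basic facts from \cite[Chapters~1 and~2]{Fr17}. The ring $A=\ker D$ is factorially closed in $B$. Hence $A$ is factorial, every prime element $p\in A$ remains prime in $B$, and $pB\cap A=pA$. By \name{Zariski}'s finiteness theorem, $Y:=\Spec A$ is an affine surface. \emph{We assume that $Y$ is smooth}, and we denote the quotient morphism by $\pi\colon X\to Y$.

We can write $D=cD_0$ where $c\in A$ and $D_0$ is locally nilpotent and \emph{irreducible}, i.e., $D_0B$ lies in no proper principal ideal. Passing from $D_0$ to $D$ does not change $F_n$ and multiplies $I_n$ by $c^n$. We therefore assume that $D$ is irreducible.

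Choose $a\in I_1\setminus\{0\}$ and $r\in B_a$ with $Dr=1$. Then
$$
B_a=A_a[r],\qquad B\subset K[r]\quad\text{where } K:=Q(A),
$$
and $D=\partial/\partial r$. Degrees and leading coefficients refer to the variable $r$. Thus $F_n$ consists of the elements of $B$ of degree $\leq n$, and $I_n$ is the set of their coefficients of $r^n$. We let $\Gamma\subset Y$ be the reduced zero set of $a$.

\subsection*{Reduction to codimension one}
For a prime element $p\in A$ and an $A$-module $M$ we write $M_{(p)}:=M\otimes_AA_{(p)}$.

\begin{lem}\label{basic.lem}
\begin{enumerate}
\item[(a)] We have $B=\bigcap_pB_{(p)}$, and every $F_n$ is a finitely generated projective $A$-module of rank $n+1$.
\item[(b)] All components of all fibers of $\pi$ are curves, and $B$ is flat over $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Every element of $K[r]$ has a denominator in $A$, and the prime factors of this denominator are prime in $B$. This gives the first claim. The module $F_n$ is finitely generated, because $F_n/F_{n-1}\simeq I_n$. It equals $\bigcap_p(F_n)_{(p)}$, so it is reflexive, hence projective over the regular two-dimensional ring $A$.

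(b) A two-dimensional component of a fiber is $\Ga$-stable. It is therefore defined by a prime element $p$ dividing $Dp$, which forces $p\in A$. Since $pB\cap A=pA$, the component dominates a curve, a contradiction. Flatness follows, because $X$ and $Y$ are smooth.
\end{proof}

\section{A First Example}\label{example.sec}
Consider the derivation
$$
D=u\frac{\partial}{\partial x}+(2vx-1)\frac{\partial}{\partial y}
$$
of $\tilde B:=\CC[u,v,x,y]$ and the invariant $w:=uy-vx^2+x$. Put $B:=\tilde B/(w-1)$.
{\it
\begin{enumerate}
\item[(a)] The kernels of $D$ in $\tilde B$ and in $B$ are $\tilde A=\CC[u,v,w]$ and $A=\CC[u,v]$.
\item[(b)] The threefold $\Spec B$ is smooth and factorial. Both $\tilde A\subset\tilde B$ and $A\subset B$ are faithfully flat.
\item[(c)] $B$ is not projective over $A$, and so $\tilde B$ is not projective over $\tilde A$.
\end{enumerate}
}
Indeed, (a) is clear after inverting $u$, and it follows because $\tilde A/u\tilde A\to\tilde B/u\tilde B$ and $A/uA\to B/uB$ are injective. We have $B/uB=\CC[x^{\pm1},y]$ with $v=(x-1)/x^2$. So $u$ is prime, and $B$ is factorial since $B_u$ is. The differential $dw$ has no zeros, and all fibers of the two quotient morphisms are non-empty plane curves. This gives (b). If $B$ were projective over $A$, then $\CC[x^{\pm1}]$ would be a projective $\CC[v]$-module of rank two, hence finitely generated. But $x$ has minimal polynomial $T^2-T/v+1/v$ and is not integral over $\CC[v]$.

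Thus freeness fails for polynomial rings in four variables. In dimension three it is not a consequence of smoothness, factoriality and faithful flatness.

\section{The Action in Codimension One}\label{codim1.sec}
\subsection*{Charts}
Fix a prime element $p\in A$ and put $\kappa_p:=Q(A/pA)$. The ring $B\otimes_A\kappa_p$ is a one-dimensional affine $\kappa_p$-domain, on which $D$ induces a non-zero locally nilpotent derivation. Its kernel $L_p$ is algebraic over $\kappa_p$, hence a field. Therefore
$$
B\otimes_A\kappa_p=L_p[\xi],\qquad D\xi=1,\qquad N_p:=[L_p:\kappa_p]<\infty.
$$
Clearly $N_p=1$ if $p$ does not divide $a$.

Let $\OOO$ be a strictly henselian discrete valuation ring which dominates $A_{(p)}$ and has $p$ as a uniformizer. We denote its valuation by $\nu$, its field of fractions by $\KKK$, and its residue field by $\Omega$. The scheme $X_\OOO:=\Spec (B\otimes_A\OOO)$ is flat over $\OOO$. Its special fiber is a disjoint union of $N_p$ lines, indexed by the $\kappa_p$-embeddings $\iota\colon L_p\to\Omega$, and $\Ga$ acts on each line by translations. In particular $X_\OOO$ is smooth over $\OOO$, and we can choose for each $\iota$ a section passing through the corresponding line. Let $\sigma_\iota\in\KKK$ be the value of $r$ on this section.

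The orbit map $\AA^1_\OOO\to X_\OOO$ of the section is an isomorphism on the generic fibers and an open immersion on the special fibers, hence an open immersion. So $X_\OOO$ is covered by the open charts $\Spec\OOO[r-\sigma_\iota]$, and each of them contains exactly one of the lines. It follows that the cosets $\sigma_\iota+\OOO$ are distinct, that $r$ takes a value in $\sigma_\iota+\OOO$ on every section through the line $\iota$, and that
\begin{equation}\label{charts.eq}
B\otimes_A\OOO=\{F\in\KKK[r]\mid \nu_\iota(F)\geq0\text{ for all }\iota\}.
\end{equation}
Here $\nu_\iota$ is the \name{Gauss} valuation, $\nu_\iota\bigl(\sum_j c_j(r-\sigma_\iota)^j\bigr):=\min_j\nu(c_j)$.

For an integer $t\geq0$ we divide the $\sigma_\iota$ into congruence classes modulo $p^{-t}\OOO$. Let $N_p(t)$ be the number of these \emph{classes of level $t$}. Then $N_p(0)=N_p$, and $N_p(t)=1$ for large $t$.

\begin{lem}\label{sym.lem}
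All classes of level $t$ have the same cardinality, and $N_p(t)$ does not depend on $\OOO$. In particular, every class of level $t+1$ consists of $N_p(t)/N_p(t+1)$ classes of level $t$.
\end{lem}
\begin{proof}
The strict henselization of $A_{(p)}$ embeds into $\OOO$, compatibly with the valuations and the charts. So we may assume that it equals $\OOO$. Then the absolute Galois group of $\kappa_p$ acts on $\OOO$ and preserves $\nu$. It permutes the cosets $\sigma_\iota+\OOO$ transitively, because $L_p$ is a field.
\end{proof}

\subsection*{Leading coefficients}
Define
$$
e_p(n):=\sum_{t\geq0}\Bigl(n-\Bigl\lfloor\frac{n}{N_p(t)}\Bigr\rfloor\Bigr),\qquad a_n:=\prod_pp^{e_p(n)},\qquad N:=\operatorname{lcm}_pN_p,
$$
where $p$ runs through the prime elements of $A$ up to units. Since every $N_p(t)$ divides $N$, we have
\begin{equation}\label{period.eq}
a_{n+N}=a_na_N\quad\text{and}\quad a_{N-1}=a_N.
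\end{equation}

\begin{prop}\label{divisorial.prop}
We have $(I_n)_{(p)}=p^{e_p(n)}A_{(p)}$ for all $p$. Hence $I_n\subset a_nA$, and $a_nA/I_n$ has finite length.
\end{prop}
\begin{proof}
The formation of $I_n$ commutes with flat base change. By \eqref{charts.eq} we thus have to show that the maximum of $\min_\iota\nu_\iota(F)$, taken over the monic $F\in\KKK[r]$ of degree $n$, is $-e_p(n)$.

Extend $\nu$ to an algebraic closure of $\KKK$, and consider the discs $\Delta_\iota(t):=\{\tau\mid\nu(\tau-\sigma_\iota)>-t-1\}$. For fixed $t$ they depend only on the class of level $t$ of $\sigma_\iota$, and different classes give disjoint discs. Let $n_\iota(t)$ be the number of roots of $F$ in $\Delta_\iota(t)$, with multiplicities. Then
$$
\nu_\iota(F)=\sum_{F(\tau)=0}\min\{0,\nu(\tau-\sigma_\iota)\}\leq-\sum_{t\geq0}\bigl(n-n_\iota(t)\bigr),
$$
with equality if all roots lie in $\KKK$. Start from a large $t$, and pass at each step to a subdisc containing the fewest roots. By Lemma~\ref{sym.lem} we arrive at an $\iota$ with $n_\iota(t)\leq\lfloor n/N_p(t)\rfloor$ for all $t$, and so $\nu_\iota(F)\leq-e_p(n)$.

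Conversely, we can choose $n$ roots among the $\sigma_\iota$ by distributing them at each step as evenly as possible over the subclasses. Then $n_\iota(t)\geq\lfloor n/N_p(t)\rfloor$ for all $\iota$ and $t$, and so $\nu_\iota(F)\geq-e_p(n)$ for all $\iota$.
\end{proof}

In particular, $I_n$ is principal if and only if $a_n\in I_n$. We call the zero set of $a_1$ in $Y$ the \emph{plinth curve}. Its components correspond to the primes with $N_p>1$.

\subsection*{Polynomial parts}
For a \name{Laurent} series $\Psi$ in $r^{-1}$ we denote by $\Psi_+$ its polynomial part. If $P$ is a monic polynomial of degree $m$ and $\mu\in\QQ$, then $P^\mu$ stands for $r^{m\mu}$ times the binomial series of $(P/r^m)^\mu$.

\begin{lem}\label{polpart.lem}
Let $\eta=\prod_\tau(r-\tau)^{z_\tau}$ be a finite product where $z_\tau\in\QQ$ and $\tau\in\bigcup_\iota(\sigma_\iota+\OOO)$. Assume that
$$
\sum_{\tau\in\sigma_\iota+\OOO}z_\tau=\frac1{N_p}\quad\text{for all }\iota.
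$$
Let $d>0$ be a multiple of $N_p(t)$. Then $(\eta^d)_+$ is monic of degree $d$, and
$$
\nu_\iota\bigl((\eta^d)_+\bigr)\geq-dt-\sum_{j\geq t}\Bigl(d-\frac d{N_p(j)}\Bigr)\quad\text{for all }\iota.
$$
\end{lem}
Note that negative exponents $z_\tau$ are allowed.
\begin{proof}
The first claim holds because $\sum z_\tau=1$. Put $k:=N_p(t)$, choose representatives $\rho_1,\dots,\rho_k$ of the classes of level $t$, and set $T_i:=p^t(r-\rho_i)$. Let $V_i$ be the \name{Gauss} valuation of $\KKK[r]$ with respect to $T_i$, and put $V:=\min_iV_i$. If $\sigma_\iota$ belongs to the class of $\rho_i$, then $T_i\in\OOO[r-\sigma_\iota]$. Hence $\nu_\iota\geq V$ on $\KKK[r]$, and it suffices to estimate $V((\eta^d)_+)$.

Each factor $r-\tau$ can be written as $(r-\rho_i)(1+c/T_i)$ for some $i$ and some $c\in\OOO$. By assumption and Lemma~\ref{sym.lem}, the exponents belonging to a fixed $i$ add up to $1/k$. Since $\QQ\subset\OOO$, we get
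$$
\eta^d=F\cdot U,\quad\text{where }F:=\prod_{i=1}^k(r-\rho_i)^{d/k}\text{ and }U\in\OOO[\![T_1^{-1},\dots,T_k^{-1}]\!].
$$
Thus $(\eta^d)_+$ is a finite $\OOO$-linear combination of polynomials which are obtained from $F$ by repeated application of the operators
$$
G\mapsto(G/T_i)_+=\frac{G-G(\rho_i)}{T_i}.
$$
These operators do not decrease $V$, because $\nu(G(\rho_i))\geq V(G)$ and $V_l(T_i)\leq0$ for all $l$. Hence $V((\eta^d)_+)\geq V(F)$.

Finally, $-V_l(r-\rho_i)$ is $t$ plus the number of $j\geq t$ such that $\rho_i\not\equiv\rho_l$ modulo $p^{-j}\OOO$. For fixed $l$ and $j$ there are $k-k/N_p(j)$ such indices $i$. So $V(F)$ equals the asserted bound.
\end{proof}

\section{Freeness}\label{free.sec}
\subsection*{Main results}
\begin{thm}\label{main.thm}
Let $X=\Spec B$ be a smooth factorial complex affine threefold with $H^3(X)=0$, endowed with a non-trivial $\Ga$-action whose quotient $Y=\Spec A$ is smooth.
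\begin{enumerate}
\item[(a)] The ideal $I_N$ is principal.
\end{enumerate}
Let $s\in F_N$ be any element such that $D^Ns$ generates $I_N$.
\begin{enumerate}
\item[(b)] We have $B=\bigoplus_{j\geq0}F_{N-1}\,s^j$. In particular, $(\pi,s)\colon X\to Y\times\AA^1$ is finite and flat of degree $N$.
\item[(c)] For all $n\geq0$ we have $F_{n+N}=F_{N-1}\oplus sF_n$ and $I_{n+N}=I_nI_N$.
\item[(d)] $B$ is a free $A$-module.
\end{enumerate}
\end{thm}

A smooth contractible affine threefold is factorial (\name{Fujita}, see \cite{Ka}), and its quotient by a non-trivial $\Ga$-action is smooth \cite{KaSa}. This gives the first of the following corollaries.

\begin{cor}
The conclusions of Theorem~\ref{main.thm} hold for every non-trivial $\Ga$-action on a smooth contractible complex affine threefold.
\end{cor}

\begin{cor}\label{A3.cor}
Let $\kk$ be a field of characteristic zero, and let $D\neq0$ be a locally nilpotent derivation of $B=\kk[x,y,z]$ with kernel $A=\kk[f,g]$. Then the conclusions of Theorem~\ref{main.thm} hold for a suitable $N\geq1$, and $B$ is free of rank $N$ over $\kk[f,g,s]$.
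\end{cor}
\begin{proof}
The derivation is defined over a finitely generated subfield $\kk_0\subset\kk$, which we embed into $\CC$. The formation of $A$, $F_n$ and $I_n$ commutes with field extensions, and an ideal of a factorial ring is principal as soon as it is invertible. So (a), (b) and (c) descend from $\CC$ to $\kk_0$ and extend to $\kk$. The projective $\kk[f,g]$-module $F_{N-1}$ is free by \name{Seshadri}'s theorem \cite{Se}. By (b), any basis of it is a basis of $B$ over $\kk[f,g,s]$.
\end{proof}

We also obtain new cases of \name{Hilbert}'s fourteenth problem.

\begin{cor}
In the situation of Theorem~\ref{main.thm} the algebras $\bigoplus_nF_n\tau^n\subset B[\tau]$ and $\bigoplus_nF_n/F_{n-1}$ are finitely generated. For every representation $W$ of $\Ga$, the ring of invariants $\CC[X\times W]^{\Ga}$ is finitely generated.
\end{cor}
\begin{proof}
By (c), the first algebra is generated over $A$ by $\tau$, $s\tau^N$ and the $F_n\tau^n$ with $n<N$. The second algebra is a quotient of the first.

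Identify $\Ga$ with a maximal unipotent subgroup $U\subset\SL_2$, and consider the $\SL_2$-algebra $E:=(B\otimes\CC[\SL_2])^{\Ga}$. Then $E^U=(B\otimes\CC[\zeta,\tau])^{\Ga}$, where $D\zeta=\tau$ and $D\tau=0$. Setting $\zeta=0$ identifies this algebra with $\bigoplus_nF_n\tau^n$. Since $E^U$ is finitely generated, so is $E$ \cite[Theorem~16.2]{Gr}. The representation $W$ extends to $\SL_2$, and the transfer principle \cite[\S9]{Gr} gives $\CC[X\times W]^{\Ga}\simeq(E\otimes\CC[W])^{\SL_2}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main.thm}}
We begin with two lemmas about a fixed closed point $y\in\Gamma$, for which we introduce some notation.

Let $C$ be the disjoint union, over the primes $p$ dividing $a$, of the normalizations of $\Spec A/pA$ in $L_p$. This is a smooth affine curve with a finite morphism $C\to\Gamma$. A point $q\in C$ over $y$ determines a prime $p=p(q)$, a branch $b=b(q)$ of $\Gamma$ at $y$, and a ramification index $e_q$ over this branch. For every branch $b$ of the curve $p=0$ we have
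\begin{equation}\label{ram.eq}
\sum_{b(q)=b}e_q=N_p.
\end{equation}

Choose a finite set $Z\subset\Gamma$ containing $y$, and put $\Gamma^\circ:=\Gamma\setminus Z$. Denote by $C^\circ\subset C$ and $S^\circ\subset X$ the schematic inverse images of $\Gamma^\circ$. Since $B\otimes_A\kappa_p=L_p[\xi]$, we can take $Z$ so large that $\Gamma^\circ$ is smooth, $C^\circ\to\Gamma^\circ$ is \'etale, and $S^\circ\simeq C^\circ\times\AA^1$ over $\Gamma^\circ$. By Lemma~\ref{basic.lem}, $T:=\pi^{-1}(Z)$ is a union of curves.

Let $\Sigma\subset X$ be a general hyperplane section with respect to some closed embedding into an affine space. It is smooth, it is transversal to $S^\circ$, and it meets every irreducible component $\ell$ of $T$ transversally in some smooth point $x_\ell$ of the reduced curve $T$. Each branch $\gamma$ of the curve $\Sigma\cap\pi^{-1}(\Gamma)$ at $x_\ell$ lies in $S^\circ$, apart from its center. It therefore maps to $C$, with a center $q(\gamma)\in C$ and a ramification index $e_\gamma$. For a component $\ell$ of $\pi^{-1}(y)$ and a point $q\in C$ over $y$ we put
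$$
m(\ell,q):=\sum_{\gamma\text{ at }x_\ell,\ q(\gamma)=q}e_\gamma.
$$
The next lemma is the only place where the assumption $H^3(X)=0$ is used.

\begin{lem}\label{weights.lem}
There are rational numbers $\mu_\ell$, indexed by the components of $\pi^{-1}(y)$, such that
$$
\sum_\ell\mu_\ell\,m(\ell,q)=\frac1{N_{p(q)}}\quad\text{for all $q\in C$ over $y$.}
$$
\end{lem}
\begin{proof}
Let $c_q$ be rational numbers such that $\sum_qm(\ell,q)c_q=0$ for all $\ell$. By linear algebra it suffices to show that $\sum_qc_q/N_{p(q)}=0$.

For a class in $H^1$ of a punctured curve, let $\res$ denote its value on a small positive loop around a puncture. Since $C$ is affine we have $H^2(C)=0$. Hence there is a $\theta\in H^1(C^\circ)$ such that $\res_q\theta=c_q$ for $q$ over $y$, and $\res_q\theta=0$ for all other $q\in C\setminus C^\circ$.

The morphism $\pi\colon X\setminus T\to Y\setminus Z$ is transversal to $\Gamma^\circ$. The \name{Gysin} sequences therefore form a commutative diagram with exact rows:
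$$
\begin{array}{ccccc}
H^2(Y\setminus\Gamma)&\xrightarrow{\ \Res\ }&H^1(\Gamma^\circ)&\longrightarrow&H^3(Y\setminus Z)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
H^2(X\setminus\pi^{-1}(\Gamma))&\xrightarrow{\ \Res\ }&H^1(S^\circ)&\longrightarrow&H^3(X\setminus T)
\end{array}
$$
The left vertical arrow is bijective, because $B_a=A_a[r]$. We regard $\theta$ as an element of $H^1(S^\circ)=H^1(C^\circ)$ and claim that its image $\theta'\in H^3(X\setminus T)$ is zero.

Since $H^3(X)=0$, the boundary map
$$
H^3(X\setminus T)\to H^4_T(X)\simeq\bigoplus_{\ell\subset T}\QQ
$$
is injective. Its $\ell$-component is the evaluation on a small $3$-sphere in $\Sigma$ around $x_\ell$. Up to sign, the value of $\theta'$ on this sphere is the value of $\theta$ on the intersection of the sphere with $S^\circ$, which is $\sum_\gamma e_\gamma\res_{q(\gamma)}\theta$. If $\ell$ does not lie over $y$, then every summand is zero. If $\ell$ lies over $y$, then the sum is $\sum_qm(\ell,q)c_q=0$. This proves the claim.

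It follows that $\theta$ is the pull-back of a class $\beta\in H^1(\Gamma^\circ)$ which lies in the image of $\Res$. Thus $c_q=e_q\res_{b(q)}\beta$. The image of $\beta$ in $H^3(Y\setminus Z)$ is zero, and evaluating it on a small sphere around $y$ gives $\sum_b\res_b\beta=0$. Using \eqref{ram.eq} we find $\sum_qc_q/N_{p(q)}=\sum_b\res_b\beta=0$.
\end{proof}

Let $\hat A$ be the completed local ring of $Y$ at $y$. The branches $b$ of $\Gamma$ at $y$ are the minimal primes of $a\hat A$. Denote by $\OOO_b$ the strict henselization of the localization of $\hat A$ at $b$, and by $\KKK_b$ its field of fractions. If $b$ is a branch of the curve $p=0$, then $p$ is a uniformizer of $\OOO_b$ and the other primes of $A$ are units. So section~\ref{codim1.sec} applies to $\OOO=\OOO_b$. The sequence
$$
0\to\hat A\to\hat A_a\to\bigoplus_b\KKK_b/\OOO_b
$$
is exact and remains so after tensoring with the flat $A$-module $B$. Together with \eqref{charts.eq} this gives the following test in codimension one:
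\begin{equation}\label{test.eq}
B\otimes_A\hat A=\{F\in\hat A_a[r]\mid\nu_\iota(F)\geq0\text{ for all branches $b$ and all }\iota\}.
\end{equation}

\begin{lem}\label{eta.lem}
There is a series $\eta\in r+\hat A_a[\![r^{-1}]\!]$ which satisfies the assumptions of Lemma~\ref{polpart.lem} over $\OOO_b$, simultaneously for all branches $b$ of $\Gamma$ at $y$.
\end{lem}
\begin{proof}
Let $\ell$ be a component of $\pi^{-1}(y)$, and let $R_\ell$ be the completed local ring of $\Sigma$ at $x_\ell$. The point $x_\ell$ is isolated in $\Sigma\cap\pi^{-1}(y)$, so $R_\ell$ is a finite $\hat A$-module. It is free, since both rings are regular of dimension two. Let $P_\ell\in\hat A_a[r]$ be the characteristic polynomial of the multiplication by $r$ on $(R_\ell)_a$.

Fix a branch $b$ of the curve $p=0$, with residue field $\kappa_b$. As $\Sigma$ is transversal to $S^\circ$, the algebra $R_\ell\otimes_{\hat A}\kappa_b$ is reduced. It is the product of the \name{Laurent} series fields $\kappa_\gamma$ of those branches $\gamma$ at $x_\ell$ which lie over $b$. Hence $R_\ell\otimes_{\hat A}\OOO_b$ is finite and \'etale over $\OOO_b$, and so it is a product of copies of $\OOO_b$. The factors correspond to the $\kappa_b$-embeddings $\kappa_\gamma\to\Omega$. Each factor defines a section of $X_{\OOO_b}$, and the roots of $P_\ell$ are the values of $r$ on these sections.

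Such a section passes through the line $\iota$ exactly if $\kappa_\gamma\to\Omega$ restricts to $\iota$ on $L_p$. Now $\iota$ determines a point $q\in C$ over $b$ and a $\kappa_b$-embedding into $\Omega$ of the completion of $L_p$ at $q$. The embedding $\iota$ has $e_\gamma$ extensions to $\kappa_\gamma$ over $\kappa_b$ if $q(\gamma)=q$, and none otherwise. Therefore all roots of $P_\ell$ lie in $\bigcup_\iota(\sigma_\iota+\OOO_b)$, and exactly $m(\ell,q)$ of them lie in $\sigma_\iota+\OOO_b$. With the exponents from Lemma~\ref{weights.lem}, the series $\eta:=\prod_\ell P_\ell^{\mu_\ell}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
(a) We show that $a_N\in I_N$, which can be checked at each closed point $y\in Y$. If $y\notin\Gamma$, then $I_N$ is the unit ideal at $y$. If $y\in\Gamma$, take $\eta$ from Lemma~\ref{eta.lem}. Lemma~\ref{polpart.lem}, with $t=0$ and $d=N$, gives $\nu_\iota((\eta^N)_+)\geq-e_p(N)$ for every branch and every $\iota$. By \eqref{test.eq} the polynomial $a_N(\eta^N)_+$ belongs to $B\otimes_A\hat A$. It has degree $N$ and leading coefficient $a_N$, so $a_N\in I_N\hat A$. The claim follows, because $\hat A$ is faithfully flat over the local ring at $y$.

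(b) and (c) Let $F\in B$, and write $F=sF'+F''$ in $K[r]$ with $\deg F''<N$. Both statements follow once we know that $F',F''\in B$. By Lemma~\ref{basic.lem}(a) it suffices to prove the same for $B_{(p)}$ in place of $B$. If $F\in B_{(p)}$ has degree $n+N$ with $n\geq 0$, then its leading coefficient lies in $a_N(I_n)_{(p)}$, by Proposition~\ref{divisorial.prop} and \eqref{period.eq}. So there is a $G\in(F_n)_{(p)}$ with $\deg(F-sG)<n+N$, and we conclude by induction on the degree.

(d) By (b) and Lemma~\ref{basic.lem}(a), the $A$-module $B$ is projective and not finitely generated. Over a noetherian domain every such module is free, by a theorem of \name{Bass} \cite{Ba}.
\end{proof}

\section{The Existence of $D$-Bases}\label{basis.sec}
Since $F_n/F_{n-1}\simeq I_n$, a $D$-basis is the same as a sequence of elements $Q_n\in F_n$ such that $D^nQ_n$ generates $I_n$.

\subsection*{A local criterion}
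\begin{thm}\label{chain.thm}
Let $X$ be as in Theorem~\ref{main.thm}, and let $y\in Y$ be a closed point. Assume that the numbers $N_p(t)$, where $p(y)=0$ and $t\geq0$, are totally ordered by divisibility. Then $I_n$ is generated by $a_n$ at $y$, for all $n$.

In particular, $B$ has a $D$-basis if the irreducible components of the plinth curve are pairwise disjoint.
\end{thm}
\begin{proof}
We may assume that $y\in\Gamma$. Let $1=d_0<d_1<\dots<d_h$ be the numbers in question. Write $n=\sum_in_id_i$ with $n_i\geq 0$, and $n_i<d_{i+1}/d_i$ for $i<h$. With $\eta$ from Lemma~\ref{eta.lem} we form the monic polynomial of degree $n$
$$
Q:=\prod_{i=0}^h\bigl((\eta^{d_i})_+\bigr)^{n_i}.
$$
Consider a branch at $y$ of a curve $p=0$. For each $i$ we apply Lemma~\ref{polpart.lem} with the smallest $t$ such that $N_p(t)$ divides $d_i$. Adding up the estimates we get
$$
\nu_\iota(Q)\geq-\sum_{t\geq0}\Bigl(n-\sum_{i\,:\,N_p(t)\mid d_i}\frac{n_id_i}{N_p(t)}\Bigr)=-\sum_{t\geq0}\Bigl(n-\Bigl\lfloor\frac n{N_p(t)}\Bigr\rfloor\Bigr)=-e_p(n).
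$$
By \eqref{test.eq} we have $a_nQ\in B\otimes_A\hat A$, and the first claim follows. If $y$ lies on at most one component of the plinth curve, then the assumption holds by Lemma~\ref{sym.lem}.
\end{proof}

If $B=\CC[x,y,z]$ and $Dx=0$, then $I_1$ contains a non-zero polynomial in $x$, by \name{Rentschler}'s theorem over $\CC(x)$. So the components of the plinth curve are disjoint, and we recover the case treated in \cite{BEO}.

\subsection*{The homogeneous case}
\begin{thm}\label{homog.thm}
Let $\kk$ be a field of characteristic zero. If a locally nilpotent derivation $D\neq0$ of $B=\kk[x,y,z]$ is homogeneous with respect to positive weights of $x,y,z$, then $B$ has a $D$-basis.
\end{thm}
\begin{proof}
As in the proof of Corollary~\ref{A3.cor} we may assume that $\kk=\CC$, and also that $D$ is irreducible. We write $|F|$ for the weight of a homogeneous element, and $\delta$ for the weight of $D$. The generators $f,g$ of $A$ can be chosen homogeneous. The Jacobian derivation $\partial(f,g,\cdot\,)/\partial(x,y,z)$ is non-zero and annihilates $A$. Hence it is a polynomial multiple of $D$, and so
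\begin{equation}\label{delta.eq}
\delta<|f|+|g|.
\end{equation}

The ideals $I_n$ are homogeneous. So the same holds for the $a_n$ and for the primes with $N_p>1$. Put
$$
\lambda:=\sum_{N_p>1}|p|\sum_{t\geq0}\Bigl(1-\frac1{N_p(t)}\Bigr),\qquad w(n):=|a_n|-n\delta.
$$
For every integer $k\geq1$ we have $n(1-1/k)\leq n-\lfloor n/k\rfloor\leq(n+1)(1-1/k)$. Therefore $n\lambda\leq|a_n|\leq(n+1)\lambda$, and $|a_N|=N\lambda$. By Theorem~\ref{main.thm} there is a homogeneous $s\in B$ with $D^Ns=a_N$. Its weight is $N(\lambda-\delta)$, and so $\lambda\geq\delta$. For $j<n$ this gives
\begin{equation}\label{w.eq}
w(j)-w(n)\leq\delta-(n-j-1)(\lambda-\delta)\leq\delta.
\end{equation}

We now prove by induction that $a_n\in I_n$. If this holds for all $j<n$, then $F_{n-1}\simeq\bigoplus_{j<n}A(-w(j))$ as a graded module. Let $\mm:=(f,g)\subset A$. The exact sequence
$$
0\to F_{n-1}\to F_n\xrightarrow{\ D^n\ }I_n(n\delta)\to0
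$$
gives an injection of local cohomology modules $H^1_\mm(I_n(n\delta))\hookrightarrow H^2_\mm(F_{n-1})$, because $F_n$ is projective. By Proposition~\ref{divisorial.prop} the source is $(a_nA/I_n)(n\delta)$, where the class of $a_n$ has weight $w(n)$. The target vanishes in all weights greater than $\max_{j<n}w(j)-|f|-|g|$. By \eqref{delta.eq} and \eqref{w.eq}, $w(n)$ is such a weight. Hence $a_n\in I_n$.
\end{proof}

\begin{rem}\label{open.rem}
In the situation of Theorem~\ref{main.thm}, the element $Ds$ and \eqref{period.eq} show that $I_{N-1}$ is principal. So is $I_1$, since $a_1\eta_+\in B\otimes_A\hat A$ by Lemma~\ref{polpart.lem} and \eqref{test.eq}. In particular, a $D$-basis exists whenever $N\leq3$.

In general, the second assertion of the Freeness Conjecture is reduced to the ideals $I_n$ with $2\leq n\leq N-2$, and to the finitely many points where two components $p=0$ and $p'=0$ of the plinth curve meet such that some $N_p(t)$ and $N_{p'}(t')$ do not divide one another. For non-homogeneous derivations we leave this case open.
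\end{rem}

\section{\name{Freudenburg}'s Example}
We illustrate the formulas with the $(2,5)$-derivation, whose degree modules were determined in \cite{Fr19}. Put
$$
f:=xz-y^2,\qquad g:=zf^2+2x^2yf+x^5,\qquad h:=x^3+yf.
$$
The Jacobian derivation $D$ of $f$ and $g$ is locally nilpotent and irreducible, has kernel $\CC[f,g]$, and annihilates no variable \cite[Chapter~5]{Fr17}. It has weight $\delta=4$ for the standard grading. One checks that $xg=h^2+f^3$ and $Dh=-fg$. Hence $fg\in I_1$, and Proposition~\ref{divisorial.prop} shows that $N_p(t)=1$ unless $t=0$ and $p\in\{f,g\}$.

The ring $B_f$ is generated by $h$ and $x$ over $A_f$, and $h^2\equiv-f^3$ modulo $g$. Thus $N_g=2$. Modulo $f$ we have $g\equiv x^5$ and $B\otimes_A\kappa_f=\CC(x)[y]$. Thus $N_f=5$. It follows that $N=10$, and Theorem~\ref{homog.thm} gives
$$
I_n=f^{\,n-\lfloor n/5\rfloor}\,g^{\,n-\lfloor n/2\rfloor}A\quad\text{for all }n\geq0.
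$$
Theorem~\ref{chain.thm} does not apply at the origin. The relations above show that $h,x,y,z$ have degrees $1,2,6,10$ in $r$. Both $D^{10}z$ and $a_{10}=f^8g^5$ have weight $41$, so we can take $s=z$, and $\CC[x,y,z]$ is free of rank $10$ over $\CC[f,g,z]$.

\end{document}
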